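\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,esint}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
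\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries Central limit theory beyond additivity:\\
conductivity and topology of Poisson cylinder processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two kinds of functionals, neither additive nor local, of the union set of a stationary Poisson process of cylinders in $\RR^n$ with $m$-dimensional direction spaces. The first is the Dirichlet energy of the associated two-phase medium, which includes the apparent conductivity. In a window of size $r$ it satisfies a Berry-Esseen bound of order $r^{-(n-m)/2+\eps}$ for every intensity, every finite contrast and every direction distribution. If the directions have a bounded density, its variance is asymptotic to a positive multiple of $r^{n+m}$, and the constant is identified. The second kind are the Betti numbers. For non-atomic direction distributions we prove variance asymptotics and a multivariate central limit theorem at every intensity, including the percolation threshold of the vacant set. In both cases the fluctuations reduce to a sum of contributions of single cylinders. For isotropic processes with a fixed spherical base, one Gaussian variable therefore drives the volume, the mean conductivity and all Betti numbers.
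\end{abstract}

\tableofcontents

\section{Introduction}

Most central limit theorems in stochastic geometry rest on one of two structural properties. One is stabilisation, which means that an added point has a local effect, see \cite{PY,LPS}. The other is additivity, which is the basis of the second-order theory of the Boolean model in \cite{HLS}. For a Poisson process of cylinders stabilisation fails, because a single cylinder runs through the whole observation window. The limit theory of this model has accordingly been built on additivity. Heinrich and Spiess \cite{HS09,HS13} treated the volume and the surface area of the union set. Betken, Schulte and Th\"ale \cite{BST} obtained variance asymptotics and Berry-Esseen bounds for all additive, translation invariant and locally bounded functionals. For $m$-dimensional direction spaces in $\RR^n$ and a window of size $r$, they found variances on the scale $r^{n+m}$ and the rate of convergence $r^{-(n-m)/2}$.

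Poisson cylinder processes serve as models of fibrous and porous materials \cite{SS}, and the quantities of main interest there are not additive. The conductivity of a sample is defined through a partial differential equation, and the number of its closed pores or tunnels depends on connections of arbitrary length. The size of the fluctuations of such quantities determines how large a representative sample has to be. Jeulin \cite{Jeulin} derived the unusually slow decay of the variance of the volume fraction, and Dirrenberger, Forest and Jeulin \cite{DFJ} studied the corresponding power laws numerically for the thermal and elastic properties of Poisson fibre networks. As far as we know, neither the order of the variance nor a limit law has been established for the conductivity or the Betti numbers of a Poisson cylinder process with long-range dependence in all directions.

This paper provides such results. We first give the cylinders and their complement two different positive conductivities and consider the energy of the potential with prescribed boundary values. We prove a Berry-Esseen bound whose exponent is arbitrarily close to the one known for the volume. No smallness of the contrast or of the intensity is needed. If the directions have a bounded density, we also determine the asymptotic variance, which is always positive. It is expressed through integrals over $m$-flats of the homogenised field, weighted by a polarisation matrix. We then turn to the Betti numbers of the union set and prove variance asymptotics and a central limit theorem at every intensity. This uses no information on percolation, so that the critical intensity is included. Behind both results is the same phenomenon: to leading order, the functional is a sum over the cylinders of deterministic single-cylinder contributions. For additive functionals this dominance of the first Wiener chaos was discovered in \cite{BST}. There it follows from an inclusion-exclusion formula for the difference operators. Here it has to be extracted from a large-scale regularity estimate in the case of the energy, and from monotonicity properties of ranks in homology in the case of the Betti numbers.

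\bigskip

Section \ref{sec:background} collects the tools we quote, and Section \ref{sec:results} contains the results together with a comparison with the literature and a list of what remains open. The proofs are given in Sections \ref{sec:BE} -- \ref{sec:Betti}.

\section{Background material}\label{sec:background}

\subsection{Notation and the model}

Throughout, $n\geq2$, $m\in\{1,\ldots,n-1\}$ and $d:=n-m$. We write $|\cdot|$ for the Euclidean norm and for cardinality, $B_\rho(x)$ for the open ball of radius $\rho$ around $x$ and $B_\rho:=B_\rho(0)$. The $k$-dimensional Lebesgue measure, also on $k$-flats, is $\sL^k$, and $\fint$ denotes a mean value. We fix a compact convex set $W\subset\RR^n$ with interior points and put $W_r:=rW$ for $r\geq1$. The letter $c$ stands for constants in $(0,\infty)$ that do not depend on $r$ and may change from line to line.

We use the parametrisation of \cite{BST}. Let $\EE^m$ be the span of the last $m$ coordinate vectors, and let $\mathrm{SO}_{n,m}$ be a measurable set of rotations that contains exactly one $\theta$ with $\theta\EE^m=E$ for each $m$-dimensional linear subspace $E$. Let $(\Theta,\Xi)$ have distribution $\QQ$, where $\Theta\in\mathrm{SO}_{n,m}$ and $\Xi$ is a non-empty compact subset of $\RR^d$. The law of $\Theta\EE^m$ is the \textbf{direction distribution}. For $\gamma\in(0,\infty)$, the \textbf{Poisson cylinder process} $\eta$ is the Poisson process with intensity measure $\mu:=\gamma\sL^d\otimes\QQ$. A point $C=(x,\theta,X)$ is identified with the cylinder $\theta((X+x)\times\EE^m)$, whose axis is $H(x,\theta):=\theta(\{x\}\times\EE^m)$. The \textbf{union set} is $Z:=\bigcup_{C\in\eta}C$. Translations of $\RR^n$ act on cylinders and preserve $\mu$.

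Let $v(X)$ be the volume of the $\sqrt n$-parallel set of $X$ in $\RR^d$. We always assume that $\EE v(\Xi)<\infty$. For $z\in\ZZ^n$ put $Q_z:=z+[0,1]^n$, and let
\[
I_r(C):=\{z\in\ZZ^n:Q_z\cap C\cap W_r\neq\varnothing\}.
\]
Comparing volumes and projecting along $\theta\EE^m$, respectively, we see that
\begin{equation}\label{eq:count}
|I_r(C)|\leq c\,r^mv(X)\qquad\text{and}\qquad\int_{\RR^d}\one\{Q_z\cap(x,\theta,X)\neq\varnothing\}\,\dint x\leq v(X).
\end{equation}
We need the following law of large numbers along subspaces.

\begin{lemma}\label{lem:LLN}
Let $E$ be a linear subspace with $\PP(E\subseteq\Theta\EE^m)=0$ and $\Gamma$ a lattice spanning $E$. Let $\zeta$ be an integrable function of the cylinders hitting a fixed ball $B$, and let $\zeta_t$, $t\in\Gamma$, be its translates. If $J_r\subseteq\Gamma\cap B_{cr}$ and $|J_r|\geq r^{\dim E}/c$, then $|J_r|^{-1}\sum_{t\in J_r}\zeta_t\to\EE\zeta$ in $L^1$, as $r\to\infty$. In particular, $\eta$ is ergodic under the translations of $\RR^n$.
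\end{lemma}

\begin{proof}
By truncation we may assume that $\zeta$ is bounded. Deleting the cylinders that hit both $B$ and $B+t$ makes $\zeta_0$ and $\zeta_t$ independent. Their covariance is thus at most $c$ times the $\mu$-measure of these cylinders. A fixed pair $(\theta,X)$ contributes at most $c\,v(X)$ to this measure, and it contributes only if $\dist(t,\theta\EE^m)\leq\diam(X)+\diam(B)$. If $E\not\subseteq\theta\EE^m$, this holds for a vanishing proportion of the $t\in\Gamma\cap B_{2cr}$. By dominated convergence the variance of the average tends to zero. Ergodicity follows by taking $E=\RR^n$ and approximating invariant events by local ones.
\end{proof}

\subsection{Poisson functionals}

For a functional $F$ of $\eta$ let $\sfD_CF:=F(\eta+\delta_C)-F(\eta)$ and $\sfD^2_{C,C'}F:=\sfD_C\sfD_{C'}F$. We write $\|\cdot\|_4$ for the norm in $L^4(\PP)$, $N$ for a standard Gaussian random variable, and $d_W$ and $d_K$ for the Wasserstein and the Kolmogorov distance.

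\begin{proposition}\label{prop:tools}
Let $F$ be a square-integrable functional of $\eta$.
\begin{itemize}
\item[(i)] $\int(\EE\,\sfD_CF)^2\,\mu(\dint C)\leq\var(F)\leq\int\EE[(\sfD_CF)^2]\,\mu(\dint C)$.
\item[(ii)] If $|\sfD_CF|\leq b$ and $\int(\sfD_CF)^2\,\mu(\dint C)\leq s^2$, then $\PP(F>\EE F+t)\leq\exp(-\frac{t}{2b}\log(1+\frac{bt}{s^2}))$ for $t>0$.
\item[(iii)] If $F$ depends only on the cylinders hitting a bounded set and is integrable for all intensities, then $\frac{\dint}{\dint\gamma}\EE F=\gamma^{-1}\int\EE\,\sfD_CF\,\mu(\dint C)$.
\item[(iv)] Let $\EE F=0$ and $\var(F)=1$. Put $g_1(C):=\|\sfD_CF\|_4$ and $g_2(C,C'):=\|\sfD^2_{C,C'}F\|_4$, and suppose that $g_1\in L^2(\mu)$. Then $d_W(F,N)$ and $d_K(F,N)$ are at most an absolute constant times
\begin{align*}
&\Big(\int\Big(\int g_1(C)g_2(C,C')\,\mu(\dint C)\Big)^2+\Big(\int g_2(C,C')^2\,\mu(\dint C)\Big)^2\mu(\dint C')\Big)^{1/2}\\
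&\quad+(1+\|F\|_4)\int g_1^3\,\dint\mu+\Big(\int g_1^4\,\dint\mu+\iint g_1(C)^2g_2(C,C')^2+g_2(C,C')^4\,\dint\mu^2\Big)^{1/2}.
\end{align*}
Moreover, $\|F\|_4^4\leq\max\{256(\int g_1^2\,\dint\mu)^2,\,4\int g_1^4\,\dint\mu+2\}$.
\end{itemize}
\end{proposition}

Parts (i) and (iii) are taken from \cite[Theorems 18.6, 18.7 and 19.1]{LP}, and (ii) is from \cite[Proposition 3.1]{Wu}. Part (iv) follows by H\"older's inequality from the bounds of \cite{LPS}, which are reproduced in \cite[Section 2.4]{BST}.

\subsection{Qualitative homogenisation}

From homogenisation theory we use only the following classical result, see \cite[Chapters 5 and 7]{JKO}.

\begin{proposition}\label{prop:hom}
Let $a$ be a stationary ergodic scalar field on $\RR^n$ with values in a compact subset of $(0,\infty)$. There are a symmetric matrix $\bar a$ and square-integrable vector fields $\phi^1,\ldots,\phi^n$, jointly stationary with $a$, such that
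\[
\nabla\cdot(a\phi^i)=0,\qquad\EE\phi^i_j=\delta_{ij},\qquad\bar a_{ij}=\EE[a\phi^i_j]=\EE[a\,\phi^i\cdot\phi^j],\qquad(\EE[a^{-1}])^{-1}I\leq\bar a\leq(\EE a)I.
\]
Almost surely, the following holds for all bounded convex open sets $U$. If $r_j\to\infty$, $v_j\rightharpoonup v$ in $H^1(U)$ and $\nabla\cdot(a(r_j\,\cdot)\nabla v_j)=0$ in $U$, then $a(r_j\,\cdot)\nabla v_j\rightharpoonup\bar a\nabla v$ in $L^2(U)$.
\end{proposition}

\section{Main results}\label{sec:results}

\subsection{Asymptotically linear functionals}

We call a family $(F_r)_{r\geq1}$ of square-integrable functionals \textbf{asymptotically linear} with \textbf{kernel} $f\in L^2(\mu)$ if
\begin{equation}\label{eq:linear}
\lim_{r\to\infty}\int\EE\big[\big(r^{-m}\sfD_{(ry,\theta,X)}F_r-f(y,\theta,X)\big)^2\big]\,\mu(\dint(y,\theta,X))=0.
\end{equation}
Thus the effect of one additional cylinder is required to be deterministic to leading order. The consequences of this property are elementary. The work lies in verifying it.

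\begin{proposition}\label{prop:linear}
If $(F_r)$ is asymptotically linear with kernel $f$, then
\[
F_r-\EE F_r=r^m\int f(x/r,\theta,X)\,(\eta-\mu)(\dint(x,\theta,X))+o(r^{(n+m)/2})\qquad\text{in }L^2(\PP).
\]
For finitely many such families $(F^{(i)}_r)$ with kernels $f_i$, the vector $r^{-(n+m)/2}(F_r^{(i)}-\EE F_r^{(i)})_i$ converges in distribution, and with its covariances, to a centred Gaussian vector with covariances $\int f_if_j\,\dint\mu$.
\end{proposition}

\begin{proof}
Apply the upper bound in Proposition \ref{prop:tools} (i) to the difference of $F_r$ and the compensated integral, substitute $x=ry$ and note that $2m+d=n+m$. After division by $r^{(n+m)/2}$, the compensated integral has variance $\int f^2\,\dint\mu$. The logarithm of its characteristic function is
\[
r^d\int\big(e^{isr^{-d/2}f}-1-isr^{-d/2}f\big)\,\dint\mu\longrightarrow-\frac{s^2}{2}\int f^2\,\dint\mu.
\]
The multivariate statement follows by linearity.
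\end{proof}

\subsection{Central limit theorem and variance asymptotics for the conductivity}\label{subsec:energy}

In this subsection we assume that $\Xi$ is contained in a deterministic ball and that $m_1:=\EE\sL^d(\Xi)>0$. The bases need not be convex. Fix $\alpha\in(0,\infty)\setminus\{1\}$ and define the conductivity
\[
a:=\alpha\one_Z+\one_{\RR^n\setminus Z}.
\]
By Lemma \ref{lem:LLN}, Proposition \ref{prop:hom} applies and provides the effective conductivity $\bar a$. Let $h:W\to\RR$ be Lipschitz and not constant on $\partial W$, and put $h_r:=rh(\cdot/r)$. The \textbf{Dirichlet energy} is
\[
\cE_r:=\min\Big\{\int_{W_r}a|\nabla u|^2:u\in h_r+H^1_0(W_r)\Big\}.
\]
For $h(x)=p\cdot x$ one has $\cE_r=\sL^n(W_r)\,p\cdot A_rp$, where the symmetric random matrix $A_r$ is the \textbf{apparent conductivity} of the sample $W_r$. Let $\bar u\in h+H_0^1(W)$ solve the homogenised equation $\nabla\cdot(\bar a\nabla\bar u)=0$.

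\begin{theorem}[CLT for the energy]\label{thm:BE}
Let the direction distribution be arbitrary. For every $\eps>0$ there are $c,r_0\in(0,\infty)$ such that, for $r\geq r_0$,
\[
c^{-1}r^{n+m}\leq\var(\cE_r)\leq c\,r^{n+m+\eps},
\]
and $G_r:=(\cE_r-\EE\cE_r)/\sqrt{\var(\cE_r)}$ satisfies
\[
d_W(G_r,N)+d_K(G_r,N)\leq c\,r^{-\frac{n-m}{2}+\eps}.
\]
\end{theorem}

The exact asymptotics involve a symmetric \textbf{polarisation matrix} $M(\theta,X)$, which is defined in \eqref{eq:M}. It measures the cost, per unit volume of the axis, of inserting the cylinder $(0,\theta,X)$ into the infinite random medium. It does not depend on $W$ or $h$. If $\sL^d(X)>0$, it is definite, with the sign of $\alpha-1$.

\begin{theorem}[Variance asymptotics for the energy]\label{thm:variance}
Suppose that the direction distribution has a bounded density with respect to the rotation invariant distribution.
\begin{itemize}
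\item[(i)] If $\bar u\in C^2(W)$, for instance if $h$ is linear, then $(\cE_r)$ is asymptotically linear with kernel
\[
f(y,\theta,X)=\int_{H(y,\theta)\cap W}\nabla\bar u\cdot M(\theta,X)\nabla\bar u\;\dint\sL^m.
\]
In particular, $r^{-(n+m)}\var(\cE_r)\to\int f^2\,\dint\mu\in(0,\infty)$.
\item[(ii)] Indicating the intensity by a subscript, $\bar a_\gamma=I+\int_0^\gamma\EE M_s(\Theta,\Xi)\,\dint s$.
\end{itemize}
\end{theorem}

For linear $h$ the window enters through the same quantity as for additive functionals in \cite{BST}, namely
\[
T(W,\theta):=\int_{\RR^d}\sL^m(H(y,\theta)\cap W)^2\,\dint y.
\]
Indeed, Theorem \ref{thm:variance} gives
\[
\lim_{r\to\infty}r^{n-m}\var(p\cdot A_rp)=\gamma\,\sL^n(W)^{-2}\,\EE\big[(p\cdot M(\Theta,\Xi)p)^2\,T(W,\Theta)\big].
\]
For fibres in $\RR^3$, the variance of the apparent conductivity therefore decays like the sample volume to the power $-2/3$. By polarisation in $h$ and Proposition \ref{prop:linear}, the theorem also yields the joint Gaussian fluctuations of the Dirichlet-to-Neumann form of the sample.

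Let us compare these results with the literature on homogenisation. Central limit theorems for the effective conductance under short-range dependence were proved in \cite{BSW,Nolen,GN}. The use of a second-order Poincar\'e inequality for this purpose goes back to Nolen \cite{Nolen}. The structure of the fluctuations is described in \cite{DGO}, and \cite{DFG} covers functions of Gaussian fields with long-range correlations. For models built from Poisson processes one usually works with the multiscale functional inequalities of \cite{DG}. These resample the medium in balls, whereas a cylinder is not contained in any ball. The general theory in \cite{AK} bounds the homogenisation error under weak mixing conditions, but it does not supply the variance asymptotics or the limit law above. Our regularity estimate combines the compactness method of Avellaneda and Lin \cite{AL} with the idea, due to Armstrong and Smart \cite{AS}, of controlling large scales by concentration of local coarse-grained quantities; see also \cite{AKM,GNO}. We prove it from scratch, up to the boundary of an arbitrary convex window.

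\subsection{Central limit theorem and variance asymptotics for Betti numbers}

Let $\beta_k$ be the $k$-th Betti number of singular homology over a fixed field. By Alexander duality, $\beta_{n-1}(Z\cap W_r)$ is the number of closed pores, that is, of components of $\RR^n\setminus Z$ contained in the interior of $W_r$. The bases are now convex but need not be bounded. By Steiner's formula, the moment condition below is the one used for additive functionals in \cite[Theorem 3.10]{BST}.

\begin{theorem}[CLT for Betti numbers]\label{thm:Betti}
Suppose that $\Xi$ is convex, that $\EE[v(\Xi)^2]<\infty$ and that the direction distribution has no atoms. Let $\gamma\in(0,\infty)$ and $k\in\{0,\ldots,n-1\}$ be arbitrary.
\begin{itemize}
\item[(i)] The family $(\beta_k(Z\cap W_r))$ is asymptotically linear with kernel $\tau_k(\theta,X)\,\sL^m(H(y,\theta)\cap W)$, where $\tau_k$ does not depend on $W$. In particular,
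\[
\lim_{r\to\infty}r^{-(n+m)}\var(\beta_k(Z\cap W_r))=\sigma_k^2:=\gamma\,\EE[\tau_k(\Theta,\Xi)^2\,T(W,\Theta)],
\]
and the Betti numbers satisfy the multivariate central limit theorem of Proposition \ref{prop:linear}.
\item[(ii)] The density $\bar\beta_k(\gamma):=\lim_{r\to\infty}\EE\beta_k(Z\cap W_r)/\sL^n(W_r)$ exists and equals $\int_0^\gamma\EE\tau_{k,s}(\Theta,\Xi)\,\dint s$, where $s$ indicates the intensity. Hence $\sigma_k^2>0$ for almost every $\gamma$ with $\bar\beta_k'(\gamma)\neq0$.
\item[(iii)] If $\bar\beta_k(\gamma)>0$ and the inradius of $\Xi$ is not essentially bounded, then $\sigma_k^2>0$.
\end{itemize}
\end{theorem}

\begin{example}
Let the directions be uniform and let $\Xi$ be a ball with an independent positive radius. Choose $n+1$ cylinders that touch the facets of a very small simplex from outside. They enclose a pore, and this persists under small perturbations of the cylinders. With positive probability a unit cube is hit by such cylinders and by no others, so $\bar\beta_{n-1}(\gamma)>0$ for all $\gamma$. If the radius is unbounded and has a finite moment of order $2d$, the number of closed pores therefore has variance of exact order $r^{n+m}$ and is asymptotically Gaussian at \emph{every} intensity.
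\end{example}

For the Boolean model, central limit theorems for Betti numbers are due to Yogeshwaran, Subag and Adler \cite{YSA}, see also \cite{HST}. From these papers we borrow the observation that the rank of a map in homology decreases when the target space grows. For $m=1$, $n\geq3$ and a fixed spherical base, the vacant set has a percolation transition \cite{TW,HSTe}, and Theorem \ref{thm:Betti} (i) holds at the critical point as well. The closest results under long-range dependence that we know concern Gaussian fields \cite{MM,McAuley}. The limit theorems for the cluster count of the Gaussian free field in \cite{MM} are stated for non-critical levels.

\subsection{Joint fluctuations}

Proposition \ref{prop:linear} applies jointly to energies and Betti numbers. In the most symmetric model the limit has rank one.

\begin{corollary}\label{cor:rankone}
Let the directions be uniform and let $\Xi$ be a fixed ball of positive radius. Then $\tr M$ and $\tau_0,\ldots,\tau_{n-1}$ do not depend on $\theta$. After centring and division by $r^{(n+m)/2}$, the vector
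\[
\big(\sL^n(Z\cap W_r),\ \sL^n(W_r)\tr A_r,\ \beta_0(Z\cap W_r),\ldots,\beta_{n-1}(Z\cap W_r)\big)
\]
converges in distribution, and with its covariances, to
\[
\big(m_1e^{-\gamma m_1},\ \tr M,\ \tau_0,\ldots,\tau_{n-1}\big)\,\sqrt{\gamma\,\EE T(W,\Theta)}\;N.
\]
In particular, the correlation between $\tr A_r$ and the volume fraction of the sample tends to $1$ if $\alpha>1$ and to $-1$ if $\alpha<1$.
\end{corollary}

\begin{remark}
Several questions are not settled here. We do not remove the $\eps$ from Theorem \ref{thm:BE}, and we do not treat infinite contrast, which is the situation simulated in \cite{DFJ}. For the Betti numbers we obtain no rate of convergence, and if $\sigma_k^2=0$ we only know that the variance is $o(r^{n+m})$.
\end{remark}

\section{Proofs I: Central limit theorem for the energy}\label{sec:BE}

In this section and the next, the assumptions of Section \ref{subsec:energy} are in force. Since the bases are bounded, \eqref{eq:count} gives
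\begin{equation}\label{eq:count2}
|I_r(C)|\leq c\,r^m,\qquad\mu(\{C:z\in I_r(C)\})\leq c,\qquad\mu(\{C:C\cap W_r\neq\varnothing\})\leq c\,r^d.
\end{equation}
Functions in $H^1_0(W_r)$ are extended by zero.

\subsection{Preparations}

A \emph{coefficient field} is a measurable function $a'$ on $\RR^n$ with values between $1$ and $\alpha$. For a cube $Q$ we measure the failure of the homogenised flux law by
\[
\Delta(a',Q):=\sup\Big\{\Big|\fint_Q(a'I-\bar a)\nabla v\Big|:v\in H^1(Q),\ \nabla\cdot(a'\nabla v)=0,\ \fint_Q|\nabla v|^2\leq1\Big\}\leq|\alpha-1|.
\]
The supremum may be restricted to a countable dense set of boundary values. Thus $\Delta(a,Q)$ is a measurable function of the cylinders hitting $Q$. By Proposition \ref{prop:hom} and weak compactness,
\begin{equation}\label{eq:Delta}
\Delta(a,[0,\ell]^n)\to0\quad\text{almost surely, as }\ell\to\infty.
\end{equation}
For a ball $B$, let $Y_\ell(a',B)$ be the average of $\Delta(a',Q)^2$ over the cubes $Q\subseteq B$ of the grid $\ell\ZZ^n$. We call a ball $B$ of radius $\rho$ \emph{$\delta$-good} for $a'$ if $Y_\ell(a',B)\leq\delta^2$ for some $\ell\leq\delta\rho$.

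\begin{lemma}\label{lem:onestep}
There is a constant $c_0\geq1$, depending only on $n$ and $\alpha$, such that for each $\vartheta\in(0,1/8)$ there exists $\delta>0$ with the following property. Let $B_\rho(x)$ be $\delta$-good for $a'$ and let $U$ be open and convex. If $v\in H^1(B_\rho(x))$ vanishes outside $U$ and $\nabla\cdot(a'\nabla v)=0$ in $U\cap B_\rho(x)$, then
\[
\fint_{B_{\vartheta\rho}(x)}|\nabla v|^2\leq c_0^2\fint_{B_\rho(x)}|\nabla v|^2.
\]
\end{lemma}

\begin{proof}
We rescale the ball to $B_1$. Consider sequences $a_j,U_j,v_j$ as in the statement, with $\delta_j\to0$ and $\fint_{B_1}|\nabla v_j|^2=1$. It suffices to show that, along a subsequence, the upper limit of $\fint_{B_\vartheta}|\nabla v_j|^2$ is bounded by a constant depending only on $n$ and $\alpha$. We pass to subsequences without further mention.

If $B_{1/2}\subseteq U_j$ for all $j$, we subtract from $v_j$ its mean and let $K$ be the closure of $B_{1/2}$. Otherwise each $U_j$ misses a half-space whose boundary meets $B_{1/2}$, so that $v_j$ vanishes on a fixed proportion of $B_1$. In this case let $K$ be the Hausdorff limit of the closures of $U_j\cap B_1$. In both cases $v_j$ is bounded in $H^1(B_1)$ by a dimensional constant. Hence $v_j\to v$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. In the second case $v=0$ on $B_1\setminus K$.

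Let $\psi$ be smooth with compact support in the interior of $K$. By convexity, a neighbourhood of this support lies in $U_j\cap B_1$ for large $j$. Replace $\nabla\psi$ by its mean on each grid cube, whose side length is at most $\delta_j$. The definition of $\Delta$ and the Cauchy-Schwarz inequality give
\[
\Big|\int(a_jI-\bar a)\nabla v_j\cdot\nabla\psi\Big|\leq c\,\delta_j\|\nabla^2\psi\|_\infty+\|\nabla\psi\|_\infty\sum_Q\sL^n(Q)\Delta(a_j,Q)\Big(\fint_Q|\nabla v_j|^2\Big)^{1/2}=O(\delta_j).
\]
Therefore $\nabla\cdot(\bar a\nabla v)=0$ in the interior of $K$.

It follows that $v$ is Lipschitz on $B_{1/4}$, with a constant depending only on $n$ and $\alpha$. In the first case this is the interior gradient estimate. In the second case $|v|$ is a subsolution in $B_1$ and hence bounded on $B_{3/4}$. Comparison with a barrier in the half-ball cut out by a supporting hyperplane of $K$ gives $|v(y)|\leq c|y-z|$ for $z\in\partial K\cap B_{1/2}$ and $y\in B_{3/4}$. The interior gradient estimate then yields the claim.

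Finally, Caccioppoli's inequality states that
\[
\fint_{B_\vartheta}|\nabla v_j|^2\leq c\,\vartheta^{-2}\fint_{B_{2\vartheta}}|v_j-t|^2
\]
for every $t\in\RR$ if $B_{2\vartheta}\subseteq U_j$, and for $t=0$ otherwise. In the former situation take $t=v(0)$. In the latter, $v$ vanishes on a half-space whose boundary meets the closure of $B_{2\vartheta}$. In either situation $|v-t|\leq c\vartheta$ on $B_{2\vartheta}$, and the assertion follows.
\end{proof}

From now on fix $\eps\in(0,1/(n+2))$ and put $c_1:=\diam(W)+\sqrt n$. We write $x\lesssim y$ if $x\leq c\,r^{c'\eps}y$ for all large $r$. Here $c'$ depends only on $n$, and $c$ does not depend on the cylinders or lattice points involved.

\begin{lemma}\label{lem:Morrey}
For large $r$ there is an event $\Omega_r$ with $\PP(\Omega_r^c)\leq\exp(-r^\eps/c)$ on which the following holds for every field $a'$ obtained from $a$ by adding at most two cylinders. Let $Q_z\cap W_r\neq\varnothing$ and $r^\eps\leq\rho\leq t\leq c_1r$. If $w\in H^1_0(W_r)$ satisfies $-\nabla\cdot(a'\nabla w)=\nabla\cdot q$ in the interior of $W_r\cap B_t(z)$, then
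\[
\Big(\fint_{B_\rho(z)}|\nabla w|^2\Big)^{1/2}\leq c\Big(\frac t\rho\Big)^\eps\bigg(\Big(\fint_{B_t(z)}|\nabla w|^2\Big)^{1/2}+\|q\|_{L^\infty(B_t(z))}\bigg).
\]
\end{lemma}

\begin{proof}
Choose $\vartheta$ such that $2c_0\leq\vartheta^{-\eps}$, and take $\delta$ from Lemma \ref{lem:onestep}. By \eqref{eq:Delta} we can fix $\ell$ with $\EE[\Delta(a,[0,\ell]^n)^2]\leq\delta^2/3$. Let $B$ be a ball of large radius $\rho$. Adding a cylinder changes $Y_\ell(a,B)$ by at most $c\rho^{-d}$, and the cylinders hitting $B$ have $\mu$-measure at most $c\rho^d$. Proposition \ref{prop:tools} (ii) gives
\[
\PP(Y_\ell(a,B)>2\delta^2/3)\leq\exp(-\rho^d/c).
\]
Let $\Omega_r$ be the event that $Y_\ell(a,B)\leq2\delta^2/3$ for all balls $B$ whose centre $z$ is as in the statement and whose radius is of the form $\rho_j:=r^\eps\vartheta^{-j}\leq c_1r$ with $j\geq0$. A union bound gives the estimate for $\PP(\Omega_r^c)$. On $\Omega_r$, and for large $r$, all these balls are $\delta$-good for all the fields $a'$.

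Put $\Phi(\rho):=(\fint_{B_\rho(z)}|\nabla w|^2)^{1/2}$ and let $\rho_j\leq t$. Write $w=v+w'$, where $w'\in H^1_0(W_r\cap B_{\rho_j}(z))$ solves the same equation as $w$. The energy estimate gives $\fint_{B_{\rho_j}(z)}|\nabla w'|^2\leq c\|q\|_\infty^2$, and Lemma \ref{lem:onestep} applies to $v$. Hence
\[
\Phi(\rho_{j-1})\leq c_0\Phi(\rho_j)+c\|q\|_\infty.
\]
Iteration proves the claim for the radii $\rho_j$. Intermediate radii cost a constant factor.
\end{proof}

\subsection{Bounds for the difference operators}

Let $e$ be the gradient of the minimiser in the definition of $\cE_r$, set to zero outside $W_r$. Superscripts indicate added cylinders, as in $a^C$, $e^C$ or $e^{CC'}$. We put $s_C:=a^C-a=(\alpha-1)\one_{C\setminus Z}$. For $g\in L^2(W_r;\RR^n)$ define the quadratic form
\[
\Psi_C(g):=\int_{W_r}s_C|g|^2+\min_{w\in H^1_0(W_r)}\int_{W_r}\big(a^C|\nabla w|^2+2s_C\,g\cdot\nabla w\big).
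\]
The fields $ae$ and $a^Ce^C$ are orthogonal to gradients of functions in $H_0^1(W_r)$, and $e^C-e$ is such a gradient. Consequently,
\begin{equation}\label{eq:D1}
\sfD_C\cE_r=\Psi_C(e)=\int s_C\,e\cdot e^C.
\end{equation}
Minimising the integrand pointwise and taking $w=0$, respectively, we get
\begin{equation}\label{eq:Psi}
\frac{\alpha-1}{\alpha}\int_{(C\cap W_r)\setminus Z}|g|^2\leq\Psi_C(g)\leq(\alpha-1)\int_{(C\cap W_r)\setminus Z}|g|^2.
\end{equation}
Note that both bounds have the sign of $\alpha-1$.

\begin{lemma}\label{lem:D}
With $K(C,C'):=\sum_{y\in I_r(C)}\sum_{z\in I_r(C')}(1+|y-z|)^{-n}$ one has
\[
\|\sfD_C\cE_r\|_4\lesssim r^m\one\{C\cap W_r\neq\varnothing\}\qquad\text{and}\qquad\|\sfD^2_{C,C'}\cE_r\|_4\lesssim K(C,C').
\]
\end{lemma}

\begin{proof}
The difference operators vanish unless the cylinders hit $W_r$, in which case $K\geq r^{-n}/c$. They are always bounded by $c\,r^n$. The contribution of $\Omega_r^c$ is therefore negligible, and we work on $\Omega_r$.

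Apply Lemma \ref{lem:Morrey} with $t=c_1r$ and $q=a\nabla h_r$ to the difference between the minimiser and $h_r$. Since the total energy is at most $c\,r^n$, this gives
\begin{equation}\label{eq:Morrey}
\int_{B_\rho(z)}|e|^2\leq c\,\rho^n(r/\rho)^{2\eps},\qquad r^\eps\leq\rho\leq c_1r.
\end{equation}
The same holds for $e^C$, $e^{C'}$ and $e^{CC'}$. In particular, all four fields have norm $\lesssim1$ in each space $L^2(Q_z)$. The first bound now follows from \eqref{eq:D1} and \eqref{eq:count2}.

For $a'\in\{a,a^C\}$ and $q\in L^2(W_r;\RR^n)$, let $w_q\in H^1_0(W_r)$ solve $-\nabla\cdot(a'\nabla w_q)=\nabla\cdot q$. We claim that
\begin{equation}\label{eq:Green}
\|\nabla w_q\|_{L^2(Q_z)}\lesssim(1+|y-z|)^{-n}\|q\|_{L^2}\qquad\text{if $q$ is supported in }Q_y.
\end{equation}
We may assume that $Q_y$ and $Q_z$ meet $W_r$. For $|y-z|\leq3r^\eps$ the claim is the energy estimate. Otherwise let $t:=|y-z|/3$ and use the duality argument of \cite{AL}. If $q'$ is supported in $B_t(z)$, then $w_{q'}$ solves the homogeneous equation in $W_r\cap B_t(y)$. By symmetry, Lemma \ref{lem:Morrey} and the energy estimate,
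\[
\Big|\int q'\cdot\nabla w_q\Big|=\Big|\int q\cdot\nabla w_{q'}\Big|\leq\|q\|_{L^2}\|\nabla w_{q'}\|_{L^2(Q_y)}\lesssim t^{-n/2}\|q\|_{L^2}\|q'\|_{L^2}.
\]
Hence $\|\nabla w_q\|_{L^2(B_t(z))}\lesssim t^{-n/2}\|q\|_{L^2}$. Applying Lemma \ref{lem:Morrey} to $w_q$ in $B_t(z)$ gains a second factor $t^{-n/2}$ and proves \eqref{eq:Green}.

We have $e^{C'}-e=\nabla w_q$ for $a'=a$ and $q=s_{C'}e^{C'}$. Similarly, $e^{CC'}-e^C=\nabla w_q$ for $a'=a^C$ and $q=(a^{CC'}-a^C)e^{CC'}$. Both fields $q$ are supported in $C'\cap W_r$. Splitting them along unit cubes, we obtain
\[
\|e^{C'}-e\|_{L^2(Q_y)}+\|e^{CC'}-e^C\|_{L^2(Q_y)}\lesssim\sum_{z\in I_r(C')}(1+|y-z|)^{-n}.
\]
Finally, \eqref{eq:D1} applied with and without $C'$ shows that
\[
\sfD^2_{C,C'}\cE_r=-\int_{C'}s_C\,e^{C'}\cdot e^{CC'}+\int s_C\big((e^{C'}-e)\cdot e^{CC'}+e\cdot(e^{CC'}-e^C)\big).
\]
The first term is $\lesssim|I_r(C)\cap I_r(C')|\leq K(C,C')$, and the second is $\lesssim K(C,C')$.
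\end{proof}

\subsection{Proof of Theorem \ref{thm:BE}}

We begin with the lower variance bound. Both phases have positive volume fraction, since $\PP(0\notin Z)=e^{-\gamma m_1}$. The bounds on $\bar a$ in Proposition \ref{prop:hom} thus show that $\bar a-\alpha I$ is invertible. By the same proposition, almost surely $e(r\,\cdot)\rightharpoonup\nabla\bar u$ and $(ae)(r\,\cdot)\rightharpoonup\bar a\nabla\bar u$ in $L^2(W)$. As $a-\alpha=(1-\alpha)\one_{\RR^n\setminus Z}$, it follows that
\[
(\one_{\RR^n\setminus Z}\,e)(r\,\cdot)\rightharpoonup(1-\alpha)^{-1}(\bar a-\alpha I)\nabla\bar u.
\]
The limit is not zero because $h$ is not constant on $\partial W$. Weak lower semicontinuity and Fatou's lemma give $\EE\int_{W_r\setminus Z}|e|^2\geq r^n/c$ for large $r$. Each point lies in a set of cylinders of $\mu$-measure $\gamma m_1$. Hence \eqref{eq:D1} and \eqref{eq:Psi} imply that $\int|\EE\,\sfD_C\cE_r|\,\mu(\dint C)\geq r^n/c$. By Proposition \ref{prop:tools} (i), the Cauchy-Schwarz inequality and \eqref{eq:count2},
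\[
\var(\cE_r)\geq r^{2n-d}/c=r^{n+m}/c.
\]
Proposition \ref{prop:tools} (i) and Lemma \ref{lem:D} also give $\var(\cE_r)\lesssim r^{2m+d}=r^{n+m}$.

Next, the sum of $(1+|z|)^{-n}$ over $|z|\leq c\,r$ is of order $\log r$. So \eqref{eq:count2} yields $K(C,C')\lesssim r^m$ and $\int K(C,C')\,\mu(\dint C)\lesssim r^m$. Let $g_1$ and $g_2$ be the functions in Proposition \ref{prop:tools} (iv) for $F=G_r$. They vanish unless their arguments hit $W_r$, and Lemma \ref{lem:D} together with the lower variance bound shows that
\[
g_1\lesssim r^{-d/2},\qquad g_2\lesssim r^{-d/2},\qquad\int g_2(C,C')\,\mu(\dint C)\lesssim r^{-d/2}.
\]
The cylinders hitting $W_r$ have measure at most $c\,r^d$. Hence $\|G_r\|_4\lesssim1$ and $\int g_1^3\,\dint\mu\lesssim r^{-d/2}$, and each of the two expressions under a square root in Proposition \ref{prop:tools} (iv) is $\lesssim r^d\cdot r^{-2d}$. We conclude that $d_W(G_r,N)+d_K(G_r,N)\lesssim r^{-d/2}$. Since $\eps$ can be taken arbitrarily small, the theorem follows.\qed

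\section{Proofs II: Variance asymptotics for the energy}\label{sec:variance}

\subsection{Preparations}

We first define the polarisation matrix. Fix $(\theta,X)$ and put $C:=(0,\theta,X)$, $E:=\theta\EE^m$ and $\Sigma:=\theta(\RR^d\times[0,1]^m)$. A random field $g=g(\eta,x)$ is \emph{$E$-stationary} if $g(\eta+t,x+t)=g(\eta,x)$ for all $t\in E$, where $\eta+t$ is the translated process. Examples are $a^C$, $s_C$ and the fields $\phi^i$ from Proposition \ref{prop:hom}.

Let $\cH$ be the Hilbert space of $E$-stationary vector fields with $\EE\int_\Sigma|g|^2<\infty$. Let $\cW$ be the set of $E$-stationary scalar fields $w$ that satisfy $\EE\int_\Sigma(w^2+|\nabla w|^2)<\infty$ and vanish beyond some deterministic distance from $E$. Write $\cH_0$ for the closure of $\{\nabla w:w\in\cW\}$ in $\cH$. By the Lax-Milgram lemma there is a unique $\xi^i\in\cH_0$ such that
\[
\sigma^i:=a^C\xi^i+s_C\phi^i
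\]
is orthogonal to $\cH_0$. We define
\begin{equation}\label{eq:M}
M(\theta,X)_{ij}:=\EE\int_\Sigma\big(s_C\,\phi^i\cdot\phi^j-a^C\xi^i\cdot\xi^j\big).
\end{equation}
With $\phi^p:=\sum_ip_i\phi^i$, this means that
\[
p\cdot M(\theta,X)p=\inf_{w\in\cW}\EE\int_\Sigma\big(s_C|\phi^p|^2+2s_C\,\phi^p\cdot\nabla w+a^C|\nabla w|^2\big).
\]
As in \eqref{eq:Psi}, this number lies between $(\alpha-1)/\alpha$ and $\alpha-1$ times $\sL^d(X)\,\EE[\one\{0\notin Z\}|\phi^p(0)|^2]$. Moreover, $\EE[\one\{0\notin Z\}\phi^p(0)]=(1-\alpha)^{-1}(\bar a-\alpha I)p\neq0$ for $p\neq0$. This proves that $M(\theta,X)$ is definite if $\sL^d(X)>0$.

The fields $\sigma^i$ are almost surely divergence free. Indeed, let $\zeta$ be a bounded functional and $\psi$ a smooth function with compact support. Then $w(\eta,x):=\int_E\zeta(\eta-t)\psi(x-t)\,\dint t$ belongs to $\cW$, and by stationarity
\[
0=\EE\int_\Sigma\sigma^i\cdot\nabla w=\EE\Big[\zeta\int_{\RR^n}\sigma^i\cdot\nabla\psi\Big].
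\]

\begin{lemma}\label{lem:polarisation}
Let $g\in C^1(W;\RR^n)$ and $\tilde e:=\sum_ig_i(\cdot/r)\phi^i$. For all $(\theta,X)$ and almost all $y\in\RR^d$,
\[
\lim_{r\to\infty}r^{-m}\,\EE\Psi_{(ry,\theta,X)}(\tilde e)=\int_{H(y,\theta)\cap W}g\cdot M(\theta,X)g\;\dint\sL^m.
\]
\end{lemma}

\begin{proof}
If $H(y,\theta)$ misses $W$, the cylinder misses $W_r$ for large $r$ and both sides vanish. For almost all other $y$, the flat $H(y,\theta)$ meets the interior of $W$. By stationarity we may translate $W$ and $g$ and assume that $y=0$. If $j$ is $E$-stationary with $\EE\int_\Sigma|j|<\infty$, then $\EE j(x)$ is an integrable function of the component of $x$ orthogonal to $E$. For continuous $\chi$, dominated convergence therefore gives
\begin{equation}\label{eq:average}
r^{-m}\,\EE\int_{W_r}\chi(x/r)j(x)\,\dint x\longrightarrow\int_{E\cap W}\chi\,\dint\sL^m\cdot\EE\int_\Sigma j.
\end{equation}

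For the upper bound, choose $w^i\in\cW$ and a smooth function $\chi$ with values in $[0,1]$ and compact support in the interior of $W$. Insert $w=\sum_i(\chi g_i)(\cdot/r)\,w^i$ in the definition of $\Psi_C(\tilde e)$. The terms in which a derivative falls on $\chi g_i$ carry a factor $1/r$ and vanish in the limit. Apply \eqref{eq:average} to the other terms, and then let $\chi\uparrow1$ and $\nabla w^i\to\xi^i$ in $\cH$. This shows that the upper limit is at most the asserted value.

For the lower bound, let $w$ be the minimiser in $\Psi_C(\tilde e)$. It satisfies $\EE\int|\nabla w|^2\leq c\,\EE\int_{C\cap W_r}|\tilde e|^2\leq c\,r^m$. Define $\tilde\xi$ and $\tilde\sigma$ from $\xi^i$ and $\sigma^i$ in the same way as $\tilde e$ is defined from $\phi^i$. Then $s_C\tilde e=\tilde\sigma-a^C\tilde\xi$, and completing the square gives
\[
\Psi_C(\tilde e)\geq\int_{W_r}\big(s_C|\tilde e|^2-a^C|\tilde\xi|^2\big)+2\int\tilde\sigma\cdot\nabla w.
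\]
By \eqref{eq:M} and \eqref{eq:average}, the first integral produces the asserted limit. Since $\sigma^i$ is divergence free,
\[
\int\tilde\sigma\cdot\nabla w=-\frac1r\sum_i\int w\,\sigma^i\cdot(\nabla g_i)(\cdot/r).
\]
Let $V_L$ be the set of points within distance $L$ of $E$. On every line orthogonal to $E$ we have $\sup w^2\leq c\,r\int|\nabla w|^2$, and such a line meets $V_L$ in a set of length at most $2L$. Thus
\[
\int_{V_L}w^2\leq cLr\int|\nabla w|^2\qquad\text{and}\qquad\int w^2\leq c\,r^2\int|\nabla w|^2.
\]
Using the Cauchy-Schwarz inequality on $V_L$ and on its complement, we find that
\[
r^{-m}\,\EE\Big|\int\tilde\sigma\cdot\nabla w\Big|\leq c\Big(\frac Lr\Big)^{1/2}+c\sum_i\Big(\EE\int_{\Sigma\setminus V_L}|\sigma^i|^2\Big)^{1/2}.
\]
This tends to zero as first $r\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:variance}}

A cylinder with direction $\theta$ can hit both $Q_y$ and $Q_z$ only if $\dist(y-z,\theta\EE^m)\leq c$. Under the rotation invariant distribution this has probability at most $c(1+|y-z|)^{-d}$. Since the direction distribution has a bounded density,
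\begin{equation}\label{eq:twopoint}
\mu(\{C:y,z\in I_r(C)\})\leq c\,(1+|y-z|)^{-d}.
\end{equation}
We verify \eqref{eq:linear} in three steps. All lattice sums run over the indices of unit cubes that meet $W_r$.

\medskip\noindent\emph{Step 1: the first difference concentrates.} By Proposition \ref{prop:tools} (i), Lemma \ref{lem:D} and \eqref{eq:twopoint},
\begin{align*}
\int\var(\sfD_C\cE_r)\,\mu(\dint C)&\lesssim\iint K^2\,\dint\mu^2\leq c\sum_{y,y',z,z'}\frac{(1+|y-y'|)^{-d}(1+|z-z'|)^{-d}}{(1+|y-z|)^n(1+|y'-z'|)^n}\\
&\lesssim\sum_{y,y'}(1+|y-y'|)^{-2d}\lesssim r^{\max\{n,2m\}}.
\end{align*}
In the third step we bounded the product in the numerator by the sum of the squares of its factors and used symmetry. Since $\max\{n,2m\}\leq n+m-1$, the left-hand side is $o(r^{n+m})$ if $\eps$ is small enough.

\medskip\noindent\emph{Step 2: passage to the stationary fields.} We may take $h=\bar u$. Let $g:=\nabla\bar u$ and $g_r:=g(\cdot/r)$, and let $\tilde e$ be as in Lemma \ref{lem:polarisation}. We first recall why
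\begin{equation}\label{eq:corrector}
\EE\int_{W_r}|e-\tilde e|^2=o(r^n).
\end{equation}
Write $e=g_r+\nabla w$ with $w\in H^1_0(W_r)$. By Proposition \ref{prop:hom}, Rellich's theorem and bounded convergence, $\EE\int w^2=o(r^{n+2})$. Moreover, after taking expectations and dividing by $r^n$, each of the integrals
\[
\int_{W_r}a|e|^2=\int_{W_r}ae\cdot g_r,\qquad\int_{W_r}a\tilde e\cdot g_r,\qquad\int_{W_r}a|\tilde e|^2
\]
converges to $\int_Wg\cdot\bar ag$. As $a\phi^i$ is divergence free, $\int a\tilde e\cdot\nabla w=-r^{-1}\sum_i\int wa\,\phi^i\cdot(\nabla g_i)(\cdot/r)$, which has expectation $o(r^n)$. Expanding $\int a|e-\tilde e|^2$ proves \eqref{eq:corrector}.

Put $b_z:=\EE\int_{Q_z\cap W_r}|e-\tilde e|^2$ and $b(C):=\sum_{z\in I_r(C)}b_z$. By \eqref{eq:Psi}, the quadratic form $\Psi_C$ is bounded on $L^2(C\cap W_r)$, uniformly in $C$ and $r$. Also, $\EE\int_{C\cap W_r}|\tilde e|^2\leq c\,r^m$. Hence
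\begin{equation}\label{eq:replace}
\big(\EE\Psi_C(e)-\EE\Psi_C(\tilde e)\big)^2\leq c\,b(C)\big(b(C)+r^m\big).
\end{equation}
By \eqref{eq:count2} and \eqref{eq:corrector} we have $\int b\,\dint\mu=o(r^n)$. From \eqref{eq:Morrey} and the bound on $\PP(\Omega_r^c)$ we get
\[
\sum_{z:|z-y|\leq\rho}b_z\leq c\,\rho^n(r/\rho)^{2\eps}\qquad\text{for }r^\eps\leq\rho\leq c\,r.
\]
A decomposition into dyadic shells, with $(n+2)\eps<1\leq m$, now gives
\[
\sum_zb_z(1+|y-z|)^{-d}\leq c\,r^{(n+2)\eps}+c\sum_{j:2^j\leq cr}2^{j(m-2\eps)}r^{2\eps}\leq c\,r^m,
\]
uniformly in $y$. Together with \eqref{eq:twopoint} this yields $\int b^2\,\dint\mu\leq c\,r^m\sum_yb_y=o(r^{n+m})$. So the $\mu$-integral of \eqref{eq:replace} is $o(r^{n+m})$.

\medskip\noindent\emph{Step 3: conclusion.} The functions $r^{-m}\EE\Psi_{(ry,\theta,X)}(\tilde e)$ are uniformly bounded and vanish for $y$ outside a fixed ball. By Lemma \ref{lem:polarisation} they converge to $f$ in $L^2(\mu)$. In view of \eqref{eq:D1} and Steps 1 and 2, this proves \eqref{eq:linear}. The limiting variance is positive by Theorem \ref{thm:BE}, and (i) is proved.

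For (ii), take $h(x)=p\cdot x$. By Proposition \ref{prop:tools} (iii) and part (i),
\[
r^{-n}\frac{\dint}{\dint\gamma}\EE\cE_r\longrightarrow\gamma^{-1}\int f\,\dint\mu=\sL^n(W)\,\EE[p\cdot M(\Theta,\Xi)p].
\]
By \eqref{eq:Psi}, the left-hand side is bounded uniformly in $r$ and $\gamma$. We integrate over the intensity and use that $\EE\cE_r/\sL^n(W_r)\to p\cdot\bar ap$.\qed

\section{Proofs III: Betti numbers and joint fluctuations}\label{sec:Betti}

\subsection{Preparations}

We work under the assumptions of Theorem \ref{thm:Betti} and write $\beta_*:=\sum_k\beta_k$. All compact sets whose homology is taken below are finite unions of compact convex sets, so the Mayer-Vietoris sequence is available. By the nerve theorem, their Betti numbers and the ranks of the maps induced by inclusions are measurable. Quantities with index $-1$ are zero.

\begin{lemma}\label{lem:nerve}
Let $P$ be a union of at most $j$ compact convex sets, and let $J\subset\ZZ^n$ be finite. Then
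\[
\Big\|\beta_*\Big(Z\cap P\cap\bigcup_{z\in J}Q_z\Big)\Big\|_4\leq c_j|J|,
\]
where $c_j$ does not depend on $P$ or $J$ and is bounded for $\gamma$ in bounded sets.
\end{lemma}

\begin{proof}
Cover the set by all intersections of a cylinder, a convex piece of $P$ and a cube $Q_z$ with $z\in J$. The members of a simplex of the nerve have a common point, which lies in some $Q_z$ with $z\in J$. The simplex then involves only cubes touching $Q_z$ and only the $N_z$ cylinders that hit $Q_z$. The nerve thus has at most $\sum_{z\in J}2^{3^njN_z}$ simplices. By \eqref{eq:count}, $N_z$ is Poisson distributed with mean at most $\gamma\EE v(\Xi)$.
\end{proof}

Let $C$ be a cylinder with $C_r:=C\cap W_r\neq\varnothing$, and let $\iota_k:H_k(Z\cap C_r)\to H_k(Z\cap W_r)$ be induced by the inclusion. As $C_r$ is convex, the Mayer-Vietoris map from $H_k(Z\cap C_r)$ to $H_k(Z\cap W_r)\oplus H_k(C_r)$ has the same kernel as $\iota_k$, also for $k=0$. Exactness gives
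\begin{equation}\label{eq:MV}
\sfD_C\beta_k(Z\cap W_r)=\one\{k=0\}+\beta_{k-1}(Z\cap C_r)-\rk\iota_{k-1}-\rk\iota_k.
\end{equation}
In particular, by Lemma \ref{lem:nerve},
\begin{equation}\label{eq:DBetti}
\|\sfD_C\beta_k(Z\cap W_r)\|_4\leq c\,|I_r(C)|.
\end{equation}
The ranks in \eqref{eq:MV} depend on the whole configuration in $W_r$. They nevertheless obey a law of large numbers.

\begin{lemma}\label{lem:ranks}
Fix $k$ and $(\theta,X)$, and let $C=(ry,\theta,X)$, where $H(y,\theta)$ meets the interior of $W$. Then each of $r^{-m}\rk\iota_k$ and $r^{-m}\beta_k(Z\cap C_r)$ converges in $L^2$ to a constant multiple of $\sL^m(H(y,\theta)\cap W)$. The two constants do not depend on $y$ or $W$.
\end{lemma}

\begin{proof}
By stationarity we may translate $W$ and assume that $y=0$. Put $E:=\theta\EE^m$ and $\omega:=\sL^m(E\cap W)$. Let $Y$ be either $Z$ or $Z\cap C$. For $P\subseteq C\cap V$ define
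\[
R(P,V):=\rk\big(H_k(Z\cap P)\to H_k(Y\cap V)\big).
\]
For the two choices of $Y$, the random variable $R_r:=R(C_r,W_r)$ equals $\rk\iota_k$ and $\beta_k(Z\cap C_r)$, respectively. We use three properties.
\begin{itemize}
\item[(a)] $R(P,V)$ increases with $P$, decreases with $V$ and is at most $\beta_*(Z\cap P)$.
\item[(b)] If $P^L$ is the closed $L$-parallel set of $P$, then $R(P,P^L)\downarrow R(P,\RR^n)$ as $L\to\infty$. This holds because singular chains have compact support.
\item[(c)] $R(P\cup P',V)\leq R(P,V)+R(P',V)+\beta_*(Z\cap P\cap P')$. Indeed, the cokernel of the map $H_k(Z\cap P)\oplus H_k(Z\cap P')\to H_k(Z\cap(P\cup P'))$ embeds into $H_{k-1}(Z\cap P\cap P')$.
\end{itemize}
For $\ell\geq1$ cut $C$ into the pieces $P_t:=\theta(X\times[0,\ell]^m)+t$, where $t$ runs through the lattice $\theta(\{0\}\times\ell\ZZ^m)$. Put
\[
g(\ell):=\ell^{-m}\,\EE R(P_0,\RR^n)\qquad\text{and}\qquad g_*:=\liminf_{\ell\to\infty}g(\ell).
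\]
We show that $r^{-m}R_r\to\omega g_*$.

Fix $\ell$ and $L$. Since $E$ meets the interior of the convex set $W$, the number of $t$ with $P_t\cap W_r\neq\varnothing$ is $(\omega+o(1))(r/\ell)^m$. The same is true for the cardinality of $J_r:=\{t:P_t^L\subseteq W_r\}$. The intersection of one piece with a union of other pieces consists of at most $3^m$ convex sets and meets at most $c\,\ell^{m-1}$ unit cubes, where $c$ does not depend on $\ell$. Assemble $C_r$ from the sets $P_t\cap W_r$ one at a time. Then (a), (c) and Lemma \ref{lem:nerve} give
\[
R_r\leq\sum_{t\in J_r}R(P_t,P_t^L)+S_r,\qquad\text{where }S_r\geq0\text{ and }\limsup_{r\to\infty}r^{-m}\,\EE S_r\leq c/\ell.
\]
The direction distribution has no atom at $E$, so Lemma \ref{lem:LLN} applies to the sum. Let $r\to\infty$, then $L\to\infty$ using (b), and then $\ell\to\infty$ along a sequence with $g(\ell)\to g_*$. We obtain
\begin{equation}\label{eq:upper}
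\EE\big[(r^{-m}R_r-\omega g_*)_+\big]\to0.
\end{equation}

For a matching lower bound on the mean, choose $b>0$ with $W\subset B_{b/2}$ and let $P:=\theta(X\times[-br/2,br/2]^m)$. This set is covered by $C_r$ together with the pieces $P_t$ that meet $P$ and are not contained in $W_r$. There are $(b^m-\omega+o(1))(r/\ell)^m$ such pieces, and only $o(r^m)$ of them meet $W_r$. We add them to $C_r$ one at a time. By (a), (c), Lemma \ref{lem:nerve} and stationarity,
\[
(br)^mg(br)=\EE R(P,\RR^n)\leq\EE R(C_r,\RR^n)+r^m\big((b^m-\omega)g(\ell)+c/\ell+o(1)\big).
\]
Moreover, $R(C_r,\RR^n)\leq R_r$ by (a). Letting $r\to\infty$ and then $\ell\to\infty$ as before, we get $\liminf_{r\to\infty}r^{-m}\EE R_r\geq\omega g_*$. Together with \eqref{eq:upper} this proves convergence in $L^1$. Since $r^{-m}R_r$ is bounded in $L^4$ by Lemma \ref{lem:nerve}, the convergence holds in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Betti}}

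Put $F_r:=\beta_k(Z\cap W_r)$. By \eqref{eq:MV} and Lemma \ref{lem:ranks}, there is a number $\tau_k(\theta,X)$ such that
\begin{equation}\label{eq:pointwise}
r^{-m}\sfD_{(ry,\theta,X)}F_r\to\tau_k(\theta,X)\,\sL^m(H(y,\theta)\cap W)\qquad\text{in }L^2(\PP)
\end{equation}
whenever $H(y,\theta)$ meets the interior of $W$. The same holds trivially if $H(y,\theta)$ misses $W$, and hence for almost all $y$. As a limit of expectations, $\tau_k$ is measurable.

For fixed $(\theta,X)$, the left-hand side of \eqref{eq:pointwise} is bounded in $L^2(\PP)$ and vanishes for $y$ outside a bounded set. Furthermore, \eqref{eq:DBetti} and \eqref{eq:count} give
\[
\int_{\RR^d}\EE\big[|r^{-m}\sfD_{(ry,\theta,X)}F_r|^j\big]\,\dint y\leq c\,v(X)^j,\qquad j\in\{1,2\}.
\]
By Fatou's lemma the limit satisfies the same bounds. Dominated convergence, first in $y$ and then in $(\theta,X)$, proves \eqref{eq:linear} and thus (i).

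In the same way, Proposition \ref{prop:tools} (iii) shows that $r^{-n}\frac{\dint}{\dint\gamma}\EE F_r$ converges to $\sL^n(W)\,\EE\tau_k(\Theta,\Xi)$, boundedly on bounded sets of intensities. Integration over the intensity gives the formula in (ii). At almost every $\gamma$ we therefore have $\bar\beta_k'(\gamma)=\EE\tau_k(\Theta,\Xi)$. Since $T(W,\theta)>0$ for all $\theta$, the rest of (ii) follows.

For (iii) we first show that, for convex bodies $P$ whose inradius tends to infinity,
\begin{equation}\label{eq:density}
\EE\beta_k(Z\cap P)=(\bar\beta_k+o(1))\,\sL^n(P).
\end{equation}
Cut $P$ along the grid $\ell\ZZ^n$. The grid cubes that meet $\partial P$ have total volume $o(\sL^n(P))$. The Mayer-Vietoris sequence gives $|\beta_k(A\cup A')-\beta_k(A)-\beta_k(A')|\leq\beta_*(A\cap A')$. Assembling the pieces one at a time and using Lemma \ref{lem:nerve}, we see that all limit points of $\EE\beta_k(Z\cap P)/\sL^n(P)$ lie within $c/\ell$ of $\ell^{-n}\EE\beta_k(Z\cap[0,\ell]^n)$. As $\ell$ is arbitrary, this proves \eqref{eq:density}.

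Now rewrite \eqref{eq:MV} as
\[
\sfD_CF_r=-\beta_k(Z\cap C_r)+\one\{k=0\}+\dim\ker\iota_{k-1}+\dim\ker\iota_k.
\]
Let $V$ be the union of the unit cubes that are not contained in $C_r$. Then $Z\cap W_r$ is the union of $Z\cap C_r$ and $Z\cap W_r\cap V$. By the Mayer-Vietoris sequence, $\ker\iota_j$ lies in the image of $H_j(Z\cap C_r\cap V)$. Only cubes meeting $\partial C_r$ contribute to this intersection. Lemma \ref{lem:nerve} and \eqref{eq:density} thus show that
\[
\EE\,\sfD_CF_r=-(\bar\beta_k+o(1))\,\sL^n(C_r)
\]
as the inradius of $C_r$ tends to infinity. Take $C=(ry,\theta,X)$, where $H(y,\theta)$ meets the interior of $W$. For large $r$ the inradius of $C_r$ is at least that of $X$, and $r^{-m}\sL^n(C_r)\to\sL^d(X)\,\sL^m(H(y,\theta)\cap W)$. By \eqref{eq:pointwise},
\[
\tau_k(\theta,X)/\sL^d(X)\to-\bar\beta_k
\]
as the inradius of $X$ tends to infinity, uniformly in $\theta$. Under the assumptions of (iii), $\tau_k(\Theta,\Xi)$ is therefore non-zero with positive probability.\qed

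\subsection{Proof of Corollary \ref{cor:rankone}}

We have $\sfD_C\sL^n(Z\cap W_r)=\sL^n((C\cap W_r)\setminus Z)$. By Lemma \ref{lem:LLN} and bounded convergence, the volume is asymptotically linear with kernel $m_1e^{-\gamma m_1}\sL^m(H(y,\theta)\cap W)$. Summing Theorem \ref{thm:variance} (i) over the coordinate functions shows that $\sL^n(W_r)\tr A_r$ is asymptotically linear with kernel $\tr M(\theta,X)\,\sL^m(H(y,\theta)\cap W)$.

The law of $Z$ is rotation invariant, and so are $\tr A_r$ and the Betti numbers if $W$ is a ball centred at the origin. Hence $\tr M$ and $\tau_k$, which do not depend on $W$, do not depend on $\theta$ either. All kernels are thus multiples of $\sL^m(H(y,\theta)\cap W)$, whose squared norm in $L^2(\mu)$ is $\gamma\,\EE T(W,\Theta)$. The result follows from Proposition \ref{prop:linear} and the fact that $\tr M$ has the sign of $\alpha-1$.\qed

\end{document}
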